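\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\nq}{{\neq}}
\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\Mass}{\mathfrak{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Suppression of Blow-up by Shear Flows]{A Short Proof of Blow-up Suppression by Time-dependent Shear Flows in the Parabolic-parabolic Patlak-Keller-Segel System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~He proved that a strong time-dependent shear flow prevents blow-up in the parabolic-parabolic Patlak-Keller-Segel system on $\T^3$ when the cell mass is below $16\pi^2$. We give a short, self-contained proof with the explicit flow $A\sin(y+A^{2/3}t)$. The bootstrap involves only $L^2$ norms of the cell density. The gradient of the chemical that the cells produce is controlled by a weighted energy identity in which the flow does not appear.
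\end{abstract}

\maketitle
\setcounter{tocdepth}{1}{\small\tableofcontents}

\section{Introduction}

This paper concerns the parabolic-parabolic Patlak-Keller-Segel (PKS) system in a shear flow of amplitude $A$:
\begin{equation}\label{PKS}
\left\{\begin{aligned}
&\pa_t n+Au(t,y)\pa_x n+\na\cdot(n\na c)=\Delta n,\\
&\pa_t c+Au(t,y)\pa_x c=\Delta c+n-\overline n,\\
&(n,c)|_{t=0}=(n_\ini,c_\ini),\qquad (x,y,z)\in\T^3=(\mathbb R/2\pi\mathbb Z)^3.
\end{aligned}\right.
\end{equation}
Here $n$ is the density of the cells, $c$ is the concentration of the chemo-attractant, and a bar denotes the mean over $\T^3$. We normalize $\overline{c_\ini}=0$ and write $\Mass=\int n_\ini\,dx\,dy\,dz$ for the cell mass. The $x$-average and the remainder of a function $f$ are
\[
\av f=\frac1{2\pi}\int_\T f\,dx,\qquad f_\nq=f-\av f.
\]

Without a flow, solutions in the plane are global below the mass $8\pi$ \cite{CC}, whereas in a three-dimensional ball any positive mass can lead to blow-up \cite{Win13}. For the parabolic-elliptic model, Kiselev and Xu \cite{KX} showed that mixing prevents blow-up, and Bedrossian and He \cite{BH} showed that a strong shear lowers the effective dimension by one. The system \eqref{PKS} is harder because the shear also steepens $c$. The two-dimensional results \cite{He18,ZZZ} therefore assume that $c_{\ini;\nq}$ is small. For the Couette flow, this assumption was recently removed in \cite{CCWZ}. The large data problem on $\T^3$ was solved by He \cite[Theorem 1.1]{HeII}, using the companion paper \cite{HeI}. We reprove his theorem in the following form.

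\begin{theorem}\label{thm:main}
Let $M\ge2$ be an integer, $0<n_\ini\in H^M(\T^3)$ and $c_\ini\in H^{M+1}(\T^3)$. Suppose that $\Mass<8\pi|\T|=16\pi^2$, and let
\begin{equation}\label{flow}
u=u_A(t,y):=\sin\big(y+A^{2/3}t\big).
\end{equation}
There are constants $A_0$ and $K$, depending only on $\Mass$, $\|n_\ini\|_{L^2}$ and $\|c_\ini\|_{H^3}$, such that for every $A\ge A_0$ the system \eqref{PKS} has a global solution $(n,c)\in C([0,\infty);H^M\times H^{M+1})$, and
\begin{equation}\label{bound}
\|n(t)\|_{L^2}+e^t\|n_\nq(t)\|_{L^2}\le K,\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{rmk}
The statement in \cite{HeII} takes $M\ge4$ and asks that $u$ have norm at most $1$ in $L^\infty_tW^{M+4}_y$. Every $y$-derivative of $u_A$ is bounded by $1$. For any other convention for this norm, use $\kappa u_{\kappa A}$ with a small constant $\kappa(M)$, which only replaces $A$ by $\kappa A$. The threshold in \cite{HeII} is printed as depending on $c_\ini$ through $\|\av{c_\ini}\|_{H^{M+1}}$. It is obtained from Theorem 1.4 there, whose threshold depends on the full norm $\|c_\ini\|_{H^{M+1}}$, and we read the statement in that sense. Our $A_0$ also depends on $c_{\ini;\nq}$.
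\end{rmk}

The flow acts through the passive scalar operator
\[
L:=\pa_t+Au(t,y)\pa_x-\Delta .
\]
Let $S(t,s)$ be the solution operator of $Lf=0$ from time $s$ to time $t$. A stationary shear with nondegenerate critical points damps remainders at the rate $A^{1/2}$ \cite{BCZ,Wei}. Building on a construction of Elgindi, He \cite{HeI} reached the rate $A^{2/3}$ with time-dependent shears, and observed that this rate just compensates for the growth of gradients. Benthaus, Coclite and Nobili \cite{BCN} studied the traveling wave $\sin(y+A^\gamma t)$ for $1/4<\gamma<2/3$ by hypocoercivity. At the endpoint $\gamma=2/3$ a Gaussian computation is enough, and it works in every $L^p$. Write $f=\sum_k f_k(y,z)e^{ikx}$.

\begin{theorem}\label{thm:lin}
Let $A>0$, $u=u_A$ and $\delta=10^{-4}$. For $k\ne0$, $1\le p\le\infty$ and $t\ge s\ge 0$,
\[
\|(S(t,s)f)_k\|_{L^p(\T^2)}\le 2e^{-\delta A^{2/3}(t-s)}\|f_k\|_{L^p(\T^2)}.
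\]
\end{theorem}

The proof uses stochastic characteristics, as do the earlier works \cite{CZD,Vil,GLM} on stationary shears. Our nonlinear result holds for a general shear.

\begin{theorem}\label{thm:crit}
Given $0<\Mass<16\pi^2$ and $B\ge1$, there are $\ep\in(0,1/4]$ and $K\ge 1$ with the following property. Let $n_\ini,c_\ini$ be as in Theorem \ref{thm:main}, with mass $\Mass$, and let $u\in L^\infty_tW^{M+1,\infty}_y$ and $A>0$. Suppose that, for some $\nu\ge1/\ep$:

\smallskip
\noindent a) $\|S(t,s)f\|_{L^2}\le Be^{-\nu(t-s)}\|f\|_{L^2}$ whenever $\av f=0$ and $t\ge s\ge0$;

\smallskip
\noindent b) $c_{\ini;\nq}=h_\ini+w_\ini$, where $h_\ini,w_\ini\in H^3$ have zero $x$-average and
\[
\|\na S(t,0)h_\ini\|_{L^\infty}\le B\sqrt\nu\,e^{-\nu t}\quad(t\ge0),\qquad \|w_\ini\|_{L^\infty}\le\ep;
\]

\noindent c) $\|n_\ini\|_{L^2}+\|\na\av{c_\ini}\|_{L^6}\le B$.

\smallskip
\noindent Then \eqref{PKS} has a global solution in $C([0,\infty);H^M\times H^{M+1})$, and \eqref{bound} holds.
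\end{theorem}

Theorem \ref{thm:main} follows from Theorems \ref{thm:lin} and \ref{thm:crit} with $w_\ini=0$. The choice $h_\ini=0$ recovers the second main result of \cite{HeII}, Theorem 1.3 there, which assumes the rate $A^{2/3}$ and remainders bounded by negative powers of $A$. In our version any large rate will do, $n_{\ini;\nq}$ need not be small, and the smallness required of $c_{\ini;\nq}$ is independent of $A$.

\section{Plan of the Proof}\label{sec:plan}

Integrals and norms on $\T^3$ are taken with respect to $\frac1{2\pi}dx\,dy\,dz$, so that a function of $Y=(y,z)$ has the same norms on $\T^2$ and on $\T^3$. The mass condition becomes $m:=\int n_\ini=\Mass/2\pi<8\pi$. We use the following standard local theory, whose proof is included in Appendix \ref{app}.

\begin{lem}\label{lem:local}
For $n_\ini,c_\ini,u$ as in Theorem \ref{thm:crit}, there is a unique maximal solution
\[
(n,c)\in C([0,T_*);H^M\times H^{M+1})\cap L^2_{\mathrm{loc}}([0,T_*);H^{M+1}\times H^{M+2}).
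\]
It satisfies $n>0$, $\int n=m$ and $\int c=0$. If $T_*<\infty$, then $\int_0^{T_*}\|n\|_{H^1}^2\,dt=\infty$.
\end{lem}

Assume a), b) and c). We split the chemical as $c=v+h+w$ and set
\[
\rho=\av n,\qquad v=\av c,\qquad h=S(t,0)h_\ini,\qquad w=c_\nq-h.
\]
The $x$-averages solve a perturbed two-dimensional PKS system:
\begin{equation}\label{eq:avg}
\pa_t\rho=\Delta\rho-\na\cdot\big(\rho\na v+\av{n\na(h+w)}\big),\qquad \pa_tv=\Delta v+\rho-\overline n .
\end{equation}
The remainders solve
\begin{equation}\label{eq:rem}
Lw=n_\nq,\qquad Ln_\nq=-\na\cdot G_\nq,\qquad G:=n\na c-\rho\na v=n_\nq\na v+n\na h+n\na w .
\end{equation}
The only fact about $h$ that we need is the following consequence of b):
\begin{equation}\label{eq:h}
\int_s^\infty\|\na h\|_\infty^2\,dt\le B^2e^{-2\nu s},\qquad s\ge0.
\end{equation}

Fix $T<T_*$. The bootstrap hypothesis is
\begin{equation}\label{H}
\|n(t)\|_2+e^t\|n_\nq(t)\|_2\le K,\qquad 0\le t\le T.
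\end{equation}
The two halves of the argument are linked by the single estimate
\begin{equation}\label{flux}
\int_0^T\big(\|n_\nq\na v\|_2^2+\|n\na w\|_2^2+\|\na w\|_2^2\big)\,dt\le1 .
\end{equation}

\begin{pro}\label{pro:avg}
There is $K_0=K_0(m,B)\ge B$ such that \eqref{flux} implies $\|n(t)\|_2\le K_0$ on $[0,T]$.
\end{pro}

\begin{pro}\label{pro:rem}
Let $K\ge1$. If $\ep$ is small enough in terms of $m,B,K$, then \eqref{H} implies \eqref{flux}, as well as
\[
\|n_\nq(t)\|_2\le e^{-t}\quad(1\le t\le T),\qquad \int_0^T\|n\|_{H^1}^2\,dt\le C(m,B,K)(1+T).
\]
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Take $K=5K_0$, and then $\ep$ from Proposition \ref{pro:rem}. At $t=0$ the left side of \eqref{H} is at most $2B<K$. If \eqref{H} holds on $[0,T]$, the two propositions bound its left side by $K_0+\max\{eK_0,1\}\le4K_0$. By continuity, \eqref{H} holds for every $T<T_*$. The last bound in Proposition \ref{pro:rem} and Lemma \ref{lem:local} give $T_*=\infty$.
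\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\nu=\delta A^{2/3}/2$, $h_\ini=c_{\ini;\nq}$ and $w_\ini=0$, and assume $\nu\ge1$. Theorem \ref{thm:lin} with $p=2$ gives a). Next, $L\pa_xh=L\pa_zh=0$ and $L\pa_yh=-A(\pa_yu_A)\pa_xh$. Duhamel's formula and Theorem \ref{thm:lin} with $p=\infty$, applied to each mode, yield
\[
\|\na h(t)\|_\infty\le C(1+At)e^{-2\nu t}\sum_{k\ne0}\|(\na c_\ini)_k\|_\infty\le C(1+A/\nu)e^{-\nu t}\|c_\ini\|_{H^3},
\]
where $C$ is universal. We used that $\sum_{\xi\in\mathbb Z^3}|\xi||\widehat{c_\ini}(\xi)|\le C\|c_\ini\|_{H^3}$. Since $1+A/\nu\le C\sqrt\nu$, conditions a), b) and c) hold with $B=C(1+\|n_\ini\|_2+\|c_\ini\|_{H^3})$, which is independent of $A$. Theorem \ref{thm:crit} applies as soon as $\nu\ge1/\ep$.
\end{proof}

\subsection{Sketch of the Estimates}

\noindent\textbf{A. The $x$-average.} The decomposition into average and remainder, and the bootstrap format, come from \cite{BH,HeII}. Proposition \ref{pro:avg} is the classical two-dimensional argument with a forcing term added. It uses the free energy and the Moser-Trudinger inequality as in \cite{NSY,GZ}, and the interpolation with the entropy from \cite{BHN}.

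\smallskip
\noindent\textbf{B. The remainder.} The free part $h$ of the chemical costs only a Gronwall factor, by \eqref{eq:h}. The same splitting into a free and a forced part is used in \cite{CCWZ}. The main simplification lies in the treatment of the forced part $w$. Differentiating its equation in $y$ creates a term of size $A$. To control this term, He \cite{HeI,HeII} uses high-order Sobolev functionals with weights depending on $A$, and a separate short-time theory in norms adapted to the flow.

We never differentiate the equation for $w$. The cells feel $\na w$ only through the flux $n\na w$, and $\|n\na w\|_2^2$ is the dissipation in the energy identity for $\int n^2w^2$. The flow cancels from that identity, and every error term carries a factor of $w$, which is small in $L^\infty$. Integrals $\int n^p\varphi(c)$ of this kind are familiar from other chemotaxis models \cite{Win10,Tao}. Here the smallness they require is supplied by enhanced dissipation. As a result, one $L^2$ bootstrap covers all times, with no commutator estimates and no Moser iteration.

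\subsection{Notation}
We write $\|\cdot\|_p$ for the spatial $L^p$ norm. In Sections \ref{sec:avg} and \ref{sec:rem}, constants $C$ depend only on $m$ and $B$, and constants $C_K$ may also depend on $K$. The symbol $o(1)$ denotes a quantity bounded by a function of $(m,B,K,\ep)$ that tends to zero as $\ep\to0$. None of these depends on $T$, $A$, $u$ or $\nu$.

\section{Estimates of the $x$-average}\label{sec:avg}

In this section we assume \eqref{flux} and prove Proposition \ref{pro:avg}. The constant $K$ plays no role.

The Moser-Trudinger inequality on a closed surface \cite{Fon} states that $\int e^{4\pi\phi^2}\le C$ whenever $\int\phi=0$ and $\|\na\phi\|_2\le1$. Since $\phi\le4\pi\phi^2/\|\na\phi\|_2^2+\|\na\phi\|_2^2/16\pi$, it implies
\begin{equation}\label{MT}
\log\int_{\T^2}e^\phi\le\frac1{16\pi}\|\na\phi\|_2^2+C\qquad\text{for }\phi\in H^1(\T^2)\text{ with }\int\phi=0.
\end{equation}

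\begin{lem}\label{lem:entropy}
We have $\displaystyle\sup_{[0,T]}\int\rho\log^+\rho+\int_0^T\|\pa_tv\|_2^2\,dt\le C$.
\end{lem}

\begin{proof}
Let $E=\int\big(\rho\log\rho-\rho v+\frac12|\na v|^2\big)$ and $\psi=\log\rho-v$. We use \eqref{eq:avg}, the identity $\int\pa_tv=0$, and the fact that $\psi$ is independent of $x$:
\begin{align*}
\frac{dE}{dt}+\|\pa_tv\|_2^2&=-\int n|\na\psi|^2+\int n\na(h+w)\cdot\na\psi\\
&\le\frac14\int n|\na(h+w)|^2\le\frac m2\|\na h\|_\infty^2+\frac12\|n\na w\|_2\|\na w\|_2 .
\end{align*}
Condition c) gives $E(0)\le C$. By \eqref{eq:h} and \eqref{flux}, it follows that $E(t)+\int_0^t\|\pa_tv\|_2^2\le C$.

Jensen's inequality for the probability measure $\rho\,dY/m$ gives
\[
\int\rho\phi\le\int\rho\log\rho+m\log\Big(\frac1m\int e^\phi\Big).
\]
Choosing $\phi=8\pi v/m$ and applying \eqref{MT}, we obtain
\[
\int\rho v\le\frac m{8\pi}\int\rho\log\rho+\frac12\|\na v\|_2^2+C,\qquad\text{that is,}\qquad E\ge\Big(1-\frac m{8\pi}\Big)\int\rho\log\rho-C.
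\]
The lemma follows because $m<8\pi$ and $\rho\log\rho\ge-1/e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:avg}]
Test $Ln=-\na\cdot(\rho\na v+G)$ with $2n$. Since $\rho\na v$ is independent of $x$,
\[
2\int\rho\na v\cdot\na n=-\int\rho^2\Delta v=\int\rho^2(\rho-\overline n-\pa_tv).
\]
Also $2\int G\cdot\na n\le\|G\|_2^2+\|\na n\|_2^2$, and $\|n\|_{H^1}^2\le2\|\na n\|_2^2+C$ by the Poincar\'e inequality. Hence
\begin{equation}\label{L2}
\frac d{dt}\|n\|_2^2+\frac12\|n\|_{H^1}^2\le\|\rho\|_3^3+\|\pa_tv\|_2\|\rho\|_4^2+\|G\|_2^2+C.
\end{equation}
On $\T^2$ we have the Gagliardo-Nirenberg inequalities $\|f\|_3^3\le C\|f\|_1\|f\|_{H^1}^2$ and $\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}$. For $\lambda>1$, Lemma \ref{lem:entropy} gives $\|(\rho-\lambda)_+\|_1\le C/\log\lambda$. Since $\|\rho\|_{H^1}\le\|n\|_{H^1}$,
\begin{gather*}
\|\rho\|_3^3\le C\lambda^3+4\|(\rho-\lambda)_+\|_3^3\le C\lambda^3+\frac C{\log\lambda}\|n\|_{H^1}^2,\\
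\|\pa_tv\|_2\|\rho\|_4^2\le\frac18\|n\|_{H^1}^2+C\|\pa_tv\|_2^2\|n\|_2^2 .
\end{gather*}
Fix $\lambda=\lambda(m,B)$ with $C/\log\lambda\le1/8$. Inserting the formula for $G$ from \eqref{eq:rem} into \eqref{L2}, we find
\[
\frac d{dt}\|n\|_2^2+\frac14\|n\|_2^2\le C+C\big(\|\pa_tv\|_2^2+\|\na h\|_\infty^2\big)\|n\|_2^2+3\|n_\nq\na v\|_2^2+3\|n\na w\|_2^2 .
\]
The coefficient of $\|n\|_2^2$ on the right has integral at most $C$ over $[0,T]$, by Lemma \ref{lem:entropy} and \eqref{eq:h}. The last two terms have integral at most $3$, by \eqref{flux}. Gronwall's inequality gives
\[
\|n(t)\|_2^2\le e^C\Big(B^2+C\int_0^te^{-(t-s)/4}\,ds+3\Big)\le e^C(B^2+4C+3)=:K_0^2. \qedhere
\]
\end{proof}

\section{Decay of the Remainder}\label{sec:rem}

In this section we assume \eqref{H} and prove Proposition \ref{pro:rem}. Recall that $\nu\ge1/\ep\ge4$.

\begin{lem}\label{lem:chem}
On $[0,T]$ we have
\[
\|\na v(t)\|_6\le C_K,\qquad \|w(t)\|_\infty\le o(1)e^{-t},\qquad \int_0^T\|\na w\|_2^2\,dt=o(1).
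\]
\end{lem}

\begin{proof}
The first bound follows from Duhamel's formula for $v$, condition c), and the heat kernel estimate $\|\na e^{\theta\Delta}f\|_6\le C\theta^{-5/6}e^{-\theta/2}\|f\|_2$ on $\T^2$.

Let $\av f=0$. Apply a) on the first half of $[s,t]$, and the smoothing estimate of Lemma \ref{lem:smooth} on the second half. This gives
\[
\|S(t,s)f\|_\infty\le C(t-s)^{-3/4}e^{-\nu(t-s)/2}\|f\|_2 .
\]
Using this bound for $t\ge1$ and the maximum principle for $t\le1$, we get $\|S(t,0)w_\ini\|_\infty\le C\ep e^{-t}$. Since $Lw=n_\nq$,
\[
\|w(t)\|_\infty\le C\ep e^{-t}+C\int_0^t(t-s)^{-3/4}e^{-\nu(t-s)/2}Ke^{-s}\,ds\le C\big(\ep+K\nu^{-1/4}\big)e^{-t}.
\]
The third bound follows by integrating $\frac12\frac d{dt}\|w\|_2^2+\|\na w\|_2^2=\int wn_\nq\le o(1)e^{-2t}$.
\end{proof}

Lemma \ref{lem:chem} and the Sobolev embedding $H^1(\T^3)\subset L^6$ imply that
\begin{equation}\label{drift}
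\|f\na v\|_2^2\le\|\na v\|_6^2\|f\|_3^2\le C_K\|f\|_2\|f\|_{H^1},\qquad f\in H^1(\T^3).
\end{equation}
The next lemma is the key step.

\begin{lem}\label{lem:key}
If $\ep$ is small enough, then on every interval $I=[s,t]\subset[0,T]$ of length at most $1$,
\[
\int_I\|n\na w\|_2^2\le o(1)e^{-2s},\qquad \int_I\|n\|_{H^1}^2\le C_K,\qquad \int_I\|n_\nq\|_{H^1}^2\le C_Ke^{-2s}.
\]
\end{lem}

\begin{proof}
Put $P=\int_I\|n\na w\|_2^2$, which is finite by Lemma \ref{lem:local}. Each of the functions $f=n$ and $f=n_\nq$ solves an equation $Lf=-\na\cdot(f\na v+F)$ with $\|F\|_2\le K\|\na h\|_\infty+\|n\na w\|_2$. Testing with $2f$ and using \eqref{drift} and Young's inequality gives
\[
\frac d{dt}\|f\|_2^2+\|f\|_{H^1}^2\le C_K\|f\|_2^2+C\|F\|_2^2 .
\]
We integrate over $I$ and use \eqref{H} and \eqref{eq:h}. Writing also $n\na c=n\na v+n\na h+n\na w$, we obtain
\begin{equation}\label{unweighted}
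\int_I\big(\|n\|_{H^1}^2+\|n\na c\|_2^2\big)\le C_K(1+P),\qquad \int_I\|n_\nq\|_{H^1}^2\le C_K(e^{-2s}+P).
\end{equation}
It remains to bound $P$.

Test the equation for $n$ with $nw^2$, test $Lw=n_\nq$ with $n^2w$, and add. The transport terms sum to $\frac A2\int u\,\pa_x(n^2w^2)=0$. Therefore
\[
\frac12\frac d{dt}\|nw\|_2^2+\|n\na w\|_2^2+\|w\na n\|_2^2
=-4\int w\na n\cdot n\na w+\int\big(w^2\na n+2w\,n\na w\big)\cdot n\na c+\int n^2wn_\nq .
\]
The last term is at most $\|w\|_\infty\|n_\nq\|_2\|n\|_4^2$, and $\|n\|_4\le C\|n\|_{H^1}$. Young's inequality, applied to the other terms, yields
\[
\frac d{dt}\|nw\|_2^2+\|n\na w\|_2^2\le C\big(\|w\|_\infty^2+\|w\|_\infty\|n_\nq\|_2\big)\big(\|n\|_{H^1}^2+\|n\na c\|_2^2\big).
\]
By Lemma \ref{lem:chem} and \eqref{H}, both $\|nw\|_2^2$ and the first bracket are at most $o(1)e^{-2s}$ on $I$. Integrating and using \eqref{unweighted}, we arrive at
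\[
P\le o(1)e^{-2s}(1+P).
\]
For small $\ep$ this gives $P\le o(1)e^{-2s}$. The other two claims now follow from \eqref{unweighted}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:rem}]
Let $\tau=\nu^{-1/2}\le1/2$. Fix $t\in[2\tau,T]$ and put $s=t-\tau\ge\tau$. We bound the three terms of $G$ on $[s,t]$ by \eqref{drift}, \eqref{eq:h} and Lemma \ref{lem:key}:
\[
\int_s^t\|G\|_2^2\le C_K\int_s^t\|n_\nq\|_2\|n_\nq\|_{H^1}+C_Ke^{-2\nu s}+o(1)e^{-2s}
\le\big(C_K\sqrt\tau+C_Ke^{-2(\nu-1)\tau}+o(1)\big)e^{-2s}.
\]
The right side is $o(1)e^{-2s}$. The function $g(r)=n_\nq(r)-S(r,s)n_\nq(s)$ solves $Lg=-\na\cdot G_\nq$ with $g(s)=0$. Testing with $2g$ gives $\|g(t)\|_2^2\le\int_s^t\|G\|_2^2$. By a) and \eqref{H},
\begin{equation}\label{decay}
\|n_\nq(t)\|_2\le BKe^{-\sqrt\nu}e^{-s}+o(1)e^{-s}=o(1)e^{-t},\qquad 2\tau\le t\le T.
\end{equation}
For small $\ep$ this proves the claimed decay on $[1,T]$.

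Next we sum Lemma \ref{lem:key} over the intervals $[j,j+1]\cap[0,T]$:
\[
\int_0^T\|n\|_{H^1}^2\le C_K(1+T),\qquad \int_0^T\|n\na w\|_2^2=o(1),\qquad \int_0^T\|n_\nq\|_{H^1}^2\le C_K .
\]
By \eqref{H} and \eqref{decay}, $\int_0^T\|n_\nq\|_2^2\le2\tau K^2+o(1)=o(1)$. Hence \eqref{drift} and the Cauchy-Schwarz inequality give $\int_0^T\|n_\nq\na v\|_2^2=o(1)$. Together with Lemma \ref{lem:chem}, this shows that the left side of \eqref{flux} is $o(1)$.
\end{proof}

\appendix
\section{Linear Estimates and Local Theory}\label{app}

Let $\mathbf b_r=(b_r,b_r')$ be a planar Brownian motion with generator $\Delta_Y$, so that $\E b_r^2=2r$. If $Lf=0$, then $\pa_tf_k+ikAuf_k=(\Delta_Y-k^2)f_k$. With $\theta=t-s$, the Feynman-Kac formula reads
\begin{equation}\label{FK}
f_k(t,Y)=e^{-k^2\theta}\,\E\big[e^{-ik\Psi}f_k(s,Y+\mathbf b_\theta)\big],\qquad \Psi=A\int_0^\theta u(t-r,y+b_r)\,dr .
\end{equation}
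In particular, for every shear,
\begin{equation}\label{dom}
|f_k(t)|\le e^{-k^2\theta}e^{\theta\Delta_Y}|f_k(s)| .
\end{equation}

\begin{lem}\label{lem:smooth}
If $\av f=0$, then $\|S(t,s)f\|_\infty\le C(t-s)^{-3/4}\|f\|_2$, with $C$ independent of $A$ and $u$.
\end{lem}

\begin{proof}
On $\T^2$ we have $\|e^{\theta\Delta_Y}\|_{L^2\to L^\infty}\le C(1+\theta^{-1/2})$. By \eqref{dom} and the Cauchy-Schwarz inequality,
\[
\|S(t,s)f\|_\infty\le C(1+\theta^{-1/2})\Big(\sum_{k\ne0}e^{-2k^2\theta}\Big)^{1/2}\|f\|_2\le C(1+\theta^{-1/2})\,\theta^{-1/4}e^{-\theta/2}\|f\|_2\le C\theta^{-3/4}\|f\|_2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Put $\omega=A^{2/3}$. By \eqref{dom}, $\|f_k(t)\|_p$ is nonincreasing. Since $e^{2\pi\delta}\le2$, it suffices to show that this norm is reduced by the factor $e^{-2\pi\delta}$ over any period $\theta=2\pi/\omega$. If $k^2\ge\delta\omega$, this follows from \eqref{dom}. So assume $1\le k^2\le\delta\omega$.

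With $\alpha=y+\omega t$, the integrand in $\Psi$ is $\sin(\alpha-\omega r+b_r)$. Expand it to first order in $b_r$. The term $\sin(\alpha-\omega r)$ integrates to zero, and we integrate the term $b_r\cos(\alpha-\omega r)$ by parts. The result is
\[
\Big|\Psi-Z+\frac A\omega b_\theta\sin\alpha\Big|\le R,\qquad
Z:=\frac A\omega\int_0^\theta\sin(\alpha-\omega r)\,db_r,\qquad R:=\frac A2\int_0^\theta b_r^2\,dr .
\]
The variable $Z$ is a centered Gaussian with variance $A^2\theta/\omega^2=2\pi$, so $\E e^{-ikZ}=e^{-\pi k^2}$. It is independent of $\mathbf b_\theta$, because $\int_0^\theta\sin(\alpha-\omega r)\,dr=0$. Thus \eqref{FK} gives
\[
|f_k(t,Y)|\le\E\Big[\big(e^{-\pi k^2}+|k|R\big)\,|f_k(s,Y+\mathbf b_\theta)|\Big].
\]
The variable $R$ does not depend on $Y$, and $\E R=A\theta^2/2=2\pi^2\omega^{-1/2}$. By Minkowski's inequality,
\[
\|f_k(t)\|_p\le\big(e^{-\pi}+2\pi^2\sqrt\delta\,\big)\|f_k(s)\|_p\le\tfrac14\|f_k(s)\|_p . \qedhere
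\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Here constants may depend on $A$, $u$ and $M$. Regard \eqref{PKS} as two heat equations with sources $-\na\cdot(n\na c)-Au\pa_xn$ and $n-\overline n-Au\pa_xc$. Since $H^M$ is an algebra, the sources define a locally Lipschitz map from $H^M\times H^{M+1}$ to $H^{M-1}\times H^M$. For $t\le1$, the heat semigroup regains one derivative at the cost $Ct^{-1/2}$. The contraction principle therefore gives a unique solution, which continues as long as $X:=\|n\|_{H^M}^2+\|c\|_{H^{M+1}}^2$ stays bounded. The $L^2$-in-time regularity follows from the heat energy estimate
\begin{equation}\label{heat}
\frac d{dt}\|f\|_{H^j}^2+\|f\|_{H^{j+1}}^2\le C\|f\|_{H^j}^2+C\|(\pa_t-\Delta)f\|_{H^{j-1}}^2 .
\end{equation}
In particular $\Delta c\in L^2_{\mathrm{loc}}L^\infty$, and the maximum principle gives $n(t)\ge(\min n_\ini)\exp(-\int_0^t\|\Delta c\|_\infty)>0$. The two conservation laws follow by integrating \eqref{PKS}.

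Suppose that $T_*<\infty$ and $n\in L^2(0,T_*;H^1)$. By \eqref{heat} with $j=2$ and Gronwall's inequality, $c\in L^2(0,T_*;H^3)$. Since $\|\na\cdot(n\na c)\|_2\le C\|c\|_{H^3}\|n\|_{H^1}$, the same argument with $j=1$ gives $n\in L^2(0,T_*;H^2)$. Thus $n$ and $\na c$ belong to $L^2(0,T_*;L^\infty)$. Finally, \eqref{heat} and the product estimate
\[
\|n\na c\|_{H^M}\le C\big(\|n\|_\infty\|c\|_{H^{M+1}}+\|\na c\|_\infty\|n\|_{H^M}\big)
\]
give $X'\le C(1+\|n\|_\infty^2+\|\na c\|_\infty^2)X$. Hence $X$ is bounded on $[0,T_*)$, which contradicts maximality.
\end{proof}

\end{document}
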